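\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\gft}{\mathrm{GFT}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tpar}{\mathcal{T}^{\mathrm{par}}}
\newcommand{\Tint}{\mathcal{T}^{\mathrm{int}}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tG}{\widetilde{G}}
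\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Feature-Based Online Bilateral Trade:\\
A Short Proof of the $T^{2/3}$ Regret Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In feature-based online bilateral trade, a learner repeatedly proposes a price
to a seller and a buyer whose valuations are noisy linear functions of a
$d$-dimensional context, and sees only who accepts. Gaucher, Bernasconi,
Castiglioni, Celli and Perchet showed that regret $O((dT\log T)^{2/3})$ is
achievable with adversarial contexts and unknown noise distributions. We give a
short proof of this result whose only outside ingredient is Hoeffding's lemma.
We forecast each agent separately, credit every offer with a fixed number of
fictitious acceptances, and price greedily. The cost of learning the acceptance
probabilities is then a harmonic sum. The argument gives the stronger bound
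$O(d^{1/3}(T\log T)^{2/3})$, with explicit constants and without knowledge of
the bound on the noise densities. We also show how it yields the original
guarantee for the original algorithm.
\end{abstract}

\section{Introduction}

In bilateral trade, an intermediary tries to move a good from a seller to a
buyer without knowing what it is worth to either of them \cite{MS83}. In the
online problem of Cesa-Bianchi et al.~\cite{CCCFL21}, each round $t$ brings a
fresh pair of agents with valuations $s_t$ and $b_t$. Under \emph{strong budget
balance}, the learner proposes the same price $p$ to both, and the resulting
\emph{gain from trade} is
\[
\gft_t(p):=(b_t-s_t)\,\ind{s_t\le p\le b_t}.
\]
Under \emph{two-bit feedback}, the learner is told which agents accepted. It
never sees the gain itself.

Gaucher et al.~\cite{GBCCP} introduced the feature-based version of the problem,
where each valuation is a linear function of an observed context plus noise of
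unknown distribution. Their main theorem \cite[Section~4.3]{GBCCP} gives regret
$\widetilde O(T^{2/3})$ with probability $1-1/T$. More precisely, the bound
is $O((dT\log T)^{2/3})$ \cite[Appendix~D]{GBCCP}. Their algorithm,
\textsc{Scouting Bandit with Information Pooling} (SBIP), runs successive
elimination over pairs of price increments. Its analysis combines a
self-normalized concentration theorem, a discretization argument, a partition of
the rounds according to which agent is less explored, and a dyadic decomposition
of each part. We show that the rate can be proved without any of these steps.

\subsection{Our contributions}

Under the assumptions of \cite{GBCCP}, we prove a regret bound of
$O(d^{1/3}(T\log T)^{2/3})$ with probability $1-1/T$ (Theorem~\ref{thm:main}).
The whole proof is in Section~\ref{sec:main} and Appendix~\ref{app:aux}. It
rests on three simplifications.
\begin{itemize}
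\item After a change of sign, the buyer is a second seller, so we analyze a
single agent. Each agent rounds offers on a grid of their own, while the price
ranges over the whole interval. There are no pairs of increments to match, and
the benchmark is never discretized.
\item The expected gain from trade is increasing in both acceptance
probabilities. We inflate their estimates by a bonus proportional to $1/(1+N)$,
where $N$ is the number of observations, and price greedily. A harmonic sum then
replaces the elimination, the partition and the dyadic decomposition.
\item The rounds spent exploring depend only on the contexts, so the regression
has a fixed design. One scalar inequality (Lemma~\ref{lem:conc}) therefore
controls all our estimates. This is also what improves $d^{2/3}$ to $d^{1/3}$.
\end{itemize}
The theorem of \cite{GBCCP} is worded as a guarantee for SBIP. In
Section~\ref{sec:sbip} we derive that statement too, with the original
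parameters (Theorem~\ref{thm:sbip}), and account for a truncation effect that
the May 2024 analysis overlooks. Theorem~\ref{thm:main} does not depend on that
section.

\subsection{Related works}

\xhdr{Online bilateral trade.}
Without features, Cesa-Bianchi et al.~\cite{CCCFL21,CCCFL24} established the
$T^{2/3}$ rate for independent valuations with bounded densities. The
decomposition in Lemma~\ref{lem:dec} is theirs, as is the use of uniform prices
to estimate its integral terms. Weaker notions of budget balance are studied in
\cite{BCCF24,CJLZ25}.

\xhdr{Feature-based bilateral trade.}
The closest work is \cite{GBCCP}. We keep its two kinds of exploration rounds,
its regression on uniform prices, and its idea of pooling feedback across
contexts according to the price increment. Later papers treat noiseless linear
valuations \cite{CFGLPR26a,CFGLPR26b} and nonparametric valuations \cite{CBC26}.
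We know of no other proof of the $T^{2/3}$ bound for the noisy linear model.

\xhdr{Feature-based pricing.}
With a single agent and arbitrary contexts, Tullii et al.~\cite{TGMP24} and Gong
et al.~\cite{GZMZ26} combine a similar regression step with elimination. Luo et
al.~\cite{LSL22} and Xu and Wang~\cite{XW26} apply optimism on a grid of
increments after an initial exploration phase.

\xhdr{Selective sampling and optimism.}
Choosing regression samples from the contexts alone, so that scalar
concentration applies, is the idea behind the sampling rule of Cesa-Bianchi,
Gentile and Orabona~\cite{CGO09}; see also Auer~\cite{Auer02}. The determinant
argument of Lemma~\ref{lem:count} is standard \cite{APS11}, and so is charging
regret to the bonus of the chosen action \cite{ACF02}. A bonus of order
$1/(1+N)$ was used by Kolter and Ng~\cite{KN09} in Bayesian reinforcement
learning.

\section{Preliminaries}

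\xhdr{Notations.}
We write $[T]=\{1,\dots,T\}$, $a^+=\max\{a,0\}$ and
$\|x\|_M=\sqrt{x^\top Mx}$. Logarithms are natural.

\xhdr{Learning protocol.}
As in \cite{GBCCP}, an oblivious adversary fixes the contexts
$x_1,\dots,x_T\in\R^d$. In round $t$ the learner sees $x_t$, posts one price
$p_t$, and observes $\ind{s_t\le p_t}$ and $\ind{p_t\le b_t}$.

\xhdr{Valuations.}
For unknown $\theta^s,\theta^b\in\R^d$,
\begin{equation}\label{eq:model}
s_t=x_t^\top\theta^s+\xi^s_t,\qquad b_t=x_t^\top\theta^b+\xi^b_t,
\end{equation}
where $(\xi^s_t)$ and $(\xi^b_t)$ are two independent sequences of centered
i.i.d.\ variables with unknown laws.

\begin{assumption}\label{ass:norm}
For some $A,B>0$, we have $\|\theta^s\|,\|\theta^b\|\le A$ and $\|x_t\|\le B$
for all $t$.
\end{assumption}
\begin{assumption}\label{ass:dens}
Each noise term takes values in $[-C,C]$ and has a density at most $L$.
\end{assumption}
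\noindent
All valuations thus lie in $[-P,P]$, where $P:=C+AB$.

\xhdr{Regret.}
For a fixed price $p$, let $G_t(p):=\E[\gft_t(p)]\in[0,2P]$. The regret is
\[
R_T:=\sum_{t\in[T]}\Big(\max_{p\in[-P,P]}G_t(p)-G_t(p_t)\Big).
\]
Letting the benchmark charge the buyer more than it pays the seller would change
nothing, since raising the buyer's price can only prevent trades.

\section{Noisy valuations with two-bit feedback}\label{sec:main}

We first put the two agents on the same footing. Define
\[
(v_t,q_t,\theta):=
\begin{cases}
(s_t,\;p_t,\;\theta^s)&\text{for the seller,}\\
(-b_t,\,-p_t,\,-\theta^b)&\text{for the buyer.}
\end{cases}
\]
Either agent now has a value $v_t=m_t+\xi_t$ with mean $m_t:=x_t^\top\theta$,
receives an \emph{offer} $q_t$, and answers $y_t:=\ind{v_t\le q_t}$. Let
\[
F(u):=\pr(\xi_t\le u),\qquad J(u):=\E(u-\xi_t)^+ .
\]
The function $F$ is $L$-Lipschitz and $J$ is $1$-Lipschitz. An offer $q$ has
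\emph{acceptance probability} $F_t(q):=F(q-m_t)$ and \emph{expected surplus}
$J_t(q):=J(q-m_t)$. Everything below is defined for both agents, and we add a
superscript $s$ or $b$ when needed. In particular, $m^b_t=-x_t^\top\theta^b$.

The gain from trade splits into the surpluses of the two agents. All lemmas of
this section are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:dec}
For every $p\in\R$, we have $G_t(p)=F^s_t(p)\,J^b_t(-p)+F^b_t(-p)\,J^s_t(p)$.
\end{lemma}

The bit $y_t$ is a sample of $F_t(q_t)$. To sample $J_t$, draw $p_t$ uniformly
from $[-P,P]$, which makes both offers uniform. Conditioning on $v_t$ gives, for
every $a\in\R$,
\begin{equation}\label{eq:unif}
2P\,\E\big[y_t\,\ind{q_t\le a}\big]=J_t(\min\{a,P\})=J_t(a)-(a-P)^+ .
\end{equation}
Since $J_t(P)=P-m_t$, the case $a=P$ shows that $P(1-2y_t)$ has mean $m_t$.

\subsection{Building blocks: three estimates per agent}\label{sec:blocks}

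Divide prices and valuations by $P$, divide contexts by $B$, and multiply the
parameters by $B/P$. This divides the regret by $P$. In the new units, which we
use for Algorithm~\ref{alg:main} and its analysis, $P=1$ and
$\|x_t\|,\|\theta\|\le1$. We write $\Lambda$ for the new density bound, which
equals $PL$ in the original units. Note that $\Lambda\ge1/2$. Set
\begin{equation}\label{eq:params}
\ell=\lceil3\log(4T)\rceil,\qquad
K=\Big\lceil\big(T/(d\ell^2)\big)^{1/3}\Big\rceil,\qquad
\epsilon=1/K,\qquad h=\ell K,\qquad n=\ell K^2 .
\end{equation}

\xhdr{Schedule.}
Let $V_t:=I_d+\sum_{i\in\Tpar,\,i<t}x_ix_i^\top$, and put $t$ in $\Tpar$ if
$\|x_t\|^2_{V_t^{-1}}>1/n$. Let $\Tint$ consist of the first $n$ rounds outside
$\Tpar$, or of all of them if there are fewer. Prices are uniform in
$\Tpar\cup\Tint$. The other rounds are \emph{pricing rounds}. The schedule
depends only on the contexts, so it is deterministic.

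\begin{lemma}\label{lem:count}
We have $|\Tpar|+|\Tint|\le dn\ell$.
\end{lemma}

\xhdr{Mean.}
Let $\hm_t$ be the projection on $[-1,1]$ of the ridge prediction
\begin{equation}\label{eq:mhat}
\sum_{i\in\Tpar,\,i<t}\big(x_t^\top V_t^{-1}x_i\big)(1-2y_i).
\end{equation}
The \emph{increment} of an offer $q\in[-1,1]$ is
$r_t(q):=\epsilon\lfloor(q-\hm_t)/\epsilon\rfloor$. It lies in the grid
$\cK:=\epsilon\mathbb{Z}\cap[-2,2]$, which has at most $5K$ points.

\xhdr{Surplus.}
Following \eqref{eq:unif}, for $r\in\cK$ we set
\begin{equation}\label{eq:Jhat}
\hJ(r):=\frac1n\sum_{i\in\Tint}
\Big(2y_i\,\ind{q_i\le\hm_i+r}+(\hm_i+r-1)^+\Big)\in[0,4].
\end{equation}

\xhdr{Acceptance probability.}
Let $N_t(r)$ count the pricing rounds $i<t$ with $r_i(q_i)=r$, and let $Y_t(r)$
count those among them with $y_i=1$. We add $2h$ fictitious acceptances:
\begin{equation}\label{eq:Fbar}
\oF_t(r):=\frac{2h+Y_t(r)}{1+N_t(r)} .
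\end{equation}

\subsection{Greedy pricing with fictitious acceptances}

Algorithm~\ref{alg:main} substitutes these estimates into Lemma~\ref{lem:dec}.
With $r^s=r^s_t(p)$ and $r^b=r^b_t(-p)$, it maximizes
\[
\oG_t(p):=\oF^s_t(r^s)\,\hJ^b(r^b)+\oF^b_t(r^b)\,\hJ^s(r^s).
\]
This is a step function of $p$ with $O(K)$ pieces, so a maximizer is found by
inspection. Ties are broken by a fixed rule.

\begin{algorithm}[ht]
\caption{\textsc{Greedy Pricing with Fictitious Acceptances}}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input}: horizon $T$, bounds $B$ and $P$. Rescale and set the
parameters as in \eqref{eq:params}.
\For{$t\in[T]$}
\If{$t\in\Tpar\cup\Tint$} post $p_t$ drawn uniformly from $[-1,1]$
\Else{} post $p_t\in\arg\max_{p\in[-1,1]}\oG_t(p)$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Up to $O(\epsilon)$, the surplus estimates are exact and the acceptance
estimates err only upwards.

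\begin{lemma}\label{lem:est}
With probability at least $1-1/T$, the following holds for both agents, every
pricing round $t$ and every $q\in[-1,1]$. With $r=r_t(q)$,
\[
|\hJ(r)-J_t(q)|\le7\epsilon
\qquad\text{and}\qquad
-7\Lambda\epsilon\le\oF_t(r)-F_t(q)\le7\Lambda\epsilon+\frac{3h}{1+N_t(r)} .
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Let the valuations follow \eqref{eq:model}, and let
Assumptions~\ref{ass:norm} and~\ref{ass:dens} hold. For every $T\ge1$, with
probability at least $1-1/T$, the regret of Algorithm~\ref{alg:main} in the
original units satisfies
\[
R_T\le168\,P(1+PL)\,d^{1/3}\big(T\lceil3\log(4T)\rceil\big)^{2/3}.
\]
\end{theorem}

\begin{proof}
We work in the rescaled units, on the event of Lemma~\ref{lem:est}. For each of
the two products in Lemma~\ref{lem:dec}, write
\begin{equation}\label{eq:prod}
\oF\hJ-FJ=(\oF-F)\,\hJ+F\,(\hJ-J).
\end{equation}
Since $\hJ\in[0,4]$, $F\in[0,1]$ and $7\le14\Lambda$, every pricing round $t$
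and every $p\in[-1,1]$ satisfy
\[
-84\Lambda\epsilon\le\oG_t(p)-G_t(p)\le84\Lambda\epsilon
+\frac{12h}{1+N^s_t(r^s)}+\frac{12h}{1+N^b_t(r^b)} .
\]
Use the left inequality at an optimal price and the right one at $p_t$. As $p_t$
maximizes $\oG_t$, the regret of the round is at most $168\Lambda\epsilon$ plus
the two fractions evaluated at $p_t$. Both counters in these fractions then
increase by one. Hence, for each agent,
\begin{equation}\label{eq:harm}
\sum_{\text{pricing rounds }t}\frac1{1+N_t(r_t(q_t))}
\le|\cK|\sum_{j=1}^T\frac1j\le|\cK|\log(4T).
\end{equation}
The right-hand side is at most $5K\ell/3$. Each of the other rounds costs at
most $2$, so Lemma~\ref{lem:count} gives
\[
R_T\le168\Lambda\epsilon T+40n\ell+2dn\ell\le168\Lambda T/K+42\,d\ell^2K^2 .
\]
Let $\kappa=(T/(d\ell^2))^{1/3}$, so that
$T/\kappa=d\ell^2\kappa^2=d^{1/3}(T\ell)^{2/3}$. If $\kappa\ge1$, then
$\kappa\le K\le2\kappa$, and $R_T\le168(1+\Lambda)T/\kappa$. If $\kappa<1$, the
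same bound follows from $R_T\le2T$.
\end{proof}

\begin{remark}
The exponent $2/3$ cannot be lowered, even without features \cite{CCCFL21}. We
make no claim that the factor $d^{1/3}$ is optimal. Our treatment of the
regression relies on the adversary being oblivious, which is the model of
\cite{GBCCP}. The self-normalized bound \cite{APS11} used there does not need
this property.
\end{remark}

\section{Back to scouting bandits with information pooling}\label{sec:sbip}

The same argument applies to SBIP, which we restate in our notation. Here and in
Appendix~\ref{app:sbip} we use the original units, and we replace
\eqref{eq:params} by the parameters of \cite{GBCCP}:
\begin{gather*}
\epsilon=\Big(\frac{d^2\log^2T}{T}\Big)^{1/3},\qquad
\delta=\frac1{(38+16P/\epsilon)(T+1)^2},\qquad
\mu=\frac{\epsilon}{P\sqrt{d\log((1+B^2T)/\delta)}+A},\\
\ell=2\log(1/\delta),\qquad n=\lceil4P^2\ell/\epsilon^2\rceil,\qquad
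K=\lceil2P/\epsilon\rceil+3,\qquad
\cK=\epsilon\mathbb{Z}\cap[-K\epsilon,K\epsilon].
\end{gather*}

\xhdr{Estimates.}
The schedule is as before, with the test $\|x_t\|_{V_t^{-1}}>\mu$. The estimate
$\hm_t$ is $P$ times \eqref{eq:mhat}, without projection, and
\[
\hJ(r)=\frac{2P}{n}\sum_{i\in\Tint}y_i\,\ind{q_i\le\hm_i+r},\qquad
\hF_t(r)=\frac{Y_t(r)}{\max\{1,N_t(r)\}} .
\]
As in the analysis of \cite{GBCCP}, term $i$ of $\hJ$ uses the estimate of the
mean available in round $i$.

\xhdr{Elimination.}
In a pricing round, the increments of a price $p$ are $r^s=p-\hm^s_t$ and
$r^b=\epsilon\lceil(-p-\hm^b_t)/\epsilon\rceil$. The price is a \emph{candidate}
if both lie in $\cK$. With $\beta(N)=\sqrt{\ell/N}$ and $\beta(0)=\infty$, let
\begin{align*}
\hG_t(p)&=\hF^s_t(r^s)\,\hJ^b(r^b)+\hF^b_t(r^b)\,\hJ^s(r^s),\\
W_t(p)&=(12PL+7)\epsilon+2P\big(\beta(N^s_t(r^s))+\beta(N^b_t(r^b))\big).
\end{align*}
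A candidate \emph{survives} if its value of $\hG_t+W_t$ is at least the largest
value of $\hG_t-W_t$ over candidates. SBIP posts a survivor that minimizes
$\min\{N^s_t(r^s),N^b_t(r^b)\}$. (If there is no candidate, we let it post any
price and leave the counters unchanged.)

\begin{theorem}[Gaucher et al.~\cite{GBCCP}]\label{thm:sbip}
Under the hypotheses of Theorem~\ref{thm:main} and for $T\ge2$, SBIP has regret
$O((dT\log T)^{2/3})$ with probability at least $1-1/T$. The implied constant
depends only on $A$, $B$, $C$ and $L$.
\end{theorem}

\begin{proof}[Proof sketch]
The maximizer of $\hG_t+W_t$ always survives, so its confidence interval is at
most about as wide as that of the posted price. Thus SBIP is greedy for
$\hG_t+W_t$ up to a multiple of its own bonus, and the harmonic sum
\eqref{eq:harm} applies. One further point needs care. The estimate $\hJ$ lacks
the correction term of \eqref{eq:Jhat}, so it estimates a truncated
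surplus.\footnote{The May 2024 version of \cite{GBCCP} asserts that
$|\hJ-J|\le2\epsilon$ on all of $\cK$. This fails at the top of the grid, where
$\hJ(K\epsilon)\le2P$ and $J(K\epsilon)=K\epsilon\ge2P+3\epsilon$.} We show that
this costs only a constant factor. The full proof is in
Appendix~\ref{app:sbip}.
\end{proof}

\appendix

\section{Proofs of auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:dec}}

We have $\gft_t(p)=\ind{s_t\le p}\,(b_t-p)^++\ind{p\le b_t}\,(p-s_t)^+$. Take
expectations, using the independence of $s_t$ and $b_t$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

Each round $t\in\Tpar$ multiplies $\det V_t$ by
$1+\|x_t\|^2_{V_t^{-1}}>1+1/n\ge e^{1/(2n)}$. Since $\det V_1=1$ and
$\det V_{T+1}\le(1+T)^d\le e^{d\ell/3}$, we get $|\Tpar|\le2dn\ell/3$. Also,
$|\Tint|\le n\le dn\ell/3$. \qed

\subsection{Proof of Lemma~\ref{lem:est}}\label{app:est}

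Let $\cF_i$ be generated by the valuations and prices of the first $i$ rounds,
and let $\E_i=\E[\,\cdot\mid\cF_{i-1}]$. Hoeffding's lemma \cite{Hoeffding63}
states that $\E e^{a(Z-\E Z)}\le e^{a^2/8}$ for every $a\in\R$ and every random
variable $Z\in[0,1]$. We use the following standard consequence.

\begin{lemma}\label{lem:conc}
For $i\in[T]$, let $z_i\in[0,1]$ be $\cF_i$-measurable, and let $w_i$ be bounded
and $\cF_{i-1}$-measurable. Fix $\lambda,\ell>0$. With probability at least
$1-2e^{-\ell}$,
\[
\Big|\sum_iw_i(z_i-\E_iz_i)\Big|\le\frac\ell\lambda+\frac\lambda8\sum_iw_i^2 .
\]
\end{lemma}

\begin{proof}
Apply Hoeffding's lemma conditionally, for $i=T,\dots,1$. For either sign, it
shows that
$\exp\big(\pm\lambda\sum_iw_i(z_i-\E_iz_i)-\frac{\lambda^2}8\sum_iw_i^2\big)$
has mean at most $1$. By Markov's inequality, this variable exceeds $e^\ell$
with probability at most $e^{-\ell}$.
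\end{proof}

If there is no pricing round, Lemma~\ref{lem:est} is vacuous, so assume
$|\Tint|=n$. For each agent, we apply Lemma~\ref{lem:conc} below at most once
per round, once per grid point, and once per pair of the two. As $|\cK|\le5T$,
there are at most $22T^2$ applications. They all succeed with probability at
least $1-44T^2e^{-\ell}\ge1-1/T$, and we work on this event.

\xhdr{Step 1: the mean.}
Fix $t\notin\Tpar$. Let $w_i=x_t^\top V_t^{-1}x_i$ for $i\in\Tpar$ with $i<t$,
and $w_i=0$ otherwise. These weights are deterministic. The definition of $V_t$
gives
\begin{equation}\label{eq:ridge}
\sum_iw_im_i=m_t-\theta^\top V_t^{-1}x_t,\qquad
\sum_iw_i^2+\|V_t^{-1}x_t\|^2=\|x_t\|^2_{V_t^{-1}} .
\end{equation}
The last quantity is at most $1/n$. By \eqref{eq:unif}, $\E_i[1-2y_i]=m_i$ for
$i\in\Tpar$. Projecting on $[-1,1]$ cannot increase the error, so
Lemma~\ref{lem:conc} with $z_i=y_i$ and $\lambda=2h$ gives
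\[
|\hm_t-m_t|\le2\Big(\frac{\ell}{2h}+\frac{h}{4n}\Big)+\frac1{\sqrt n}
=\frac{3\epsilon}2+\frac{\epsilon}{\sqrt\ell}\le2\epsilon .
\]
Consequently,
\begin{equation}\label{eq:inc}
|r_t(q)-(q-m_t)|\le3\epsilon
\qquad\text{for all }t\notin\Tpar\text{ and }q\in[-1,1].
\end{equation}

\xhdr{Step 2: the surplus.}
Fix $r\in\cK$. Since $\hm_i$ is $\cF_{i-1}$-measurable, \eqref{eq:unif} shows
that term $i$ of \eqref{eq:Jhat} has conditional mean $J(r+\hm_i-m_i)$. By
Step~1, this is within $2\epsilon$ of $J(r)$. Lemma~\ref{lem:conc} with
$w_i=\ind{i\in\Tint}$, $z_i=y_i\ind{q_i\le\hm_i+r}$ and $\lambda=2\epsilon$
gives
\[
|\hJ(r)-J(r)|\le\frac2n\Big(\frac{\ell}{2\epsilon}+\frac{\epsilon n}4\Big)
+2\epsilon\le4\epsilon .
\]
If $r=r_t(q)$ in a pricing round $t$, then $|J(r)-J_t(q)|\le3\epsilon$ by
\eqref{eq:inc}. This proves the first claim.

\xhdr{Step 3: the acceptance probability.}
Fix a pricing round $t$ and $r\in\cK$, and write $N=N_t(r)$ and $Y=Y_t(r)$. Let
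$w_i$ be the indicator that round $i$ is counted in $N$. In a pricing round $i$
the offer is determined by the past, so $w_i$ is $\cF_{i-1}$-measurable and
$\E_iy_i=F_i(q_i)$. Lemma~\ref{lem:conc} with $z_i=y_i$ and $\lambda=\epsilon$
gives
\[
\Big|Y-\sum_iw_iF_i(q_i)\Big|\le h+\frac{\epsilon N}8 .
\]
Let $q$ satisfy $r_t(q)=r$, and put $\phi=F_t(q)$. Whenever $w_i=1$,
\eqref{eq:inc} gives $|F_i(q_i)-\phi|\le6\Lambda\epsilon$. Since
$\Lambda\ge1/2$, we obtain $|Y-N\phi|\le h+7\Lambda\epsilon N$. Finally,
$0\le\phi\le1\le h$, so
\[
\oF_t(r)-\phi=\frac{2h-\phi+(Y-N\phi)}{1+N}
\in\Big[-7\Lambda\epsilon,\;7\Lambda\epsilon+\frac{3h}{1+N}\Big].
\]
This proves the second claim. \qed

\section{Proof of Theorem~\ref{thm:sbip}}\label{app:sbip}

We use the notation of Section~\ref{sec:sbip}. Implied constants depend only on
$A$, $B$, $C$ and $L$. The goal is $R_T=O(\epsilon T)$, where
$\epsilon T=d^2\log^2T/\epsilon^2=(dT\log T)^{2/3}$. This is immediate if
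$\epsilon>1$, so assume $\epsilon\le1$. Then $1\le\ell=O(\log T)$ and
$|\cK|=O(1/\epsilon)$.

The determinant argument of Lemma~\ref{lem:count} gives
$|\Tpar|\log(1+\mu^2)\le d\log(1+B^2T)$. Since $1/\log(1+\mu^2)\le1+\mu^{-2}$,
we have $|\Tpar|+n=O(\epsilon T)$. It remains to treat the pricing rounds, so
assume $|\Tint|=n$.

\subsection{The truncated surplus}

For each agent, define the deterministic function
\[
\tJ(u):=\frac1n\sum_{i\in\Tint}J\big(\min\{u,P-m_i\}\big)\in[0,2P].
\]
It is nondecreasing, $1$-Lipschitz and at most $J$. It equals $J$ on
$(-\infty,C]$, because $P-m_i\ge C$. Let
\[
\tG_t(p):=F^s_t(p)\,\tJ^b(-p-m^b_t)+F^b_t(-p)\,\tJ^s(p-m^s_t).
\]
Then $\tG_t\le G_t$, and $\tG_t$ is $(4PL+2)$-Lipschitz. Maxima of $G_t$ and
$\tG_t$ are taken over $[-P,P]$.

\begin{lemma}\label{lem:trunc}
For every $p\in\R$, we have
$\max G_t-G_t(p)\le\frac{2P}{C}\big(\max\tG_t-\tG_t(p)\big)$.
\end{lemma}

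\begin{proof}
The arguments of $\tJ^s$ and $\tJ^b$ above are $u=p-m^s_t$ and $\Delta-u$, where
$\Delta=x_t^\top(\theta^b-\theta^s)$. An agent whose argument is at least $C$
always accepts.

Suppose that $\Delta\le2C$. If one argument exceeds $C$, moving the price until
that argument equals $C$ loses no trade. So $G_t$ has a maximizer in $[-P,P]$ at
which both arguments are at most $C$, and there $\tG_t=G_t$. The claim follows
from $\tG_t\le G_t$ and $2P/C\ge1$.

Suppose that $\Delta>2C$, so that $s_t<b_t$ almost surely. If both arguments are
at least $C$, then $p$ is an optimal price in $[-P,P]$ and the claim is clear.
By symmetry, we may thus assume $u<C$. The price $p_0=m^s_t+C$ is optimal, and
the buyer always accepts both $p$ and $p_0$. Hence
$\max G_t-G_t(p)\le2P(1-F^s(u))$. Moreover,
\begin{align*}
\tG_t(p_0)-\tG_t(p)
&=\tJ^b(\Delta-C)-F^s(u)\,\tJ^b(\Delta-u)+J^s(C)-J^s(u)\\
&\ge(1-F^s(u))\,\tJ^b(\Delta-C)\;\ge\;(1-F^s(u))\,C .
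\end{align*}
The first inequality uses $\tJ^b(\Delta-u)\le\tJ^b(\Delta-C)+C-u$ and
$J^s(C)-J^s(u)\ge F^s(u)(C-u)$. The second uses
$\tJ^b(\Delta-C)\ge J^b(C)=C$.
\end{proof}

\subsection{Regret analysis}

\xhdr{Estimates.}
For a fixed $\sigma>0$, the choice $\lambda=\sqrt{8\ell}/\sigma$ makes the bound
of Lemma~\ref{lem:conc} at most $\sigma\sqrt{\ell/2}$ whenever
$\sum_iw_i^2\le\sigma^2$. Take the weights and variables of the three steps of
Appendix~\ref{app:est}, with $\sigma^2=\mu^2$ in Step~1, $\sigma^2=n$ in Step~2,
and each $\sigma^2\in[T]$ in Step~3. There are at most
$6T^2|\cK|\le3/(2\delta)$ applications, and each fails with probability at most
$2\delta^2$. So all succeed with probability at least $1-3\delta\ge1-1/T$. We
work on this event.

By \eqref{eq:ridge}, every $t\notin\Tpar$ satisfies
\[
|\hm_t-m_t|\le\mu\big(2P\sqrt{\log(1/\delta)}+A\big)\le2\epsilon .
\]
Hence the increment $r$ of a candidate offer $q$ is within $3\epsilon$ of
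$q-m_t$. By \eqref{eq:unif}, for $i\in\Tint$ the variable
$2Py_i\ind{q_i\le\hm_i+r}$ has conditional mean $J(\min\{r+\hm_i-m_i,P-m_i\})$.
Steps~2 and~3 therefore give
\[
|\hJ(r)-\tJ(q-m_t)|\le P\sqrt{2\ell/n}+5\epsilon\le6\epsilon,\qquad
|\hF_t(r)-F_t(q)|\le\beta(N_t(r))+6L\epsilon .
\]
Expanding the products as in \eqref{eq:prod} and using $\hJ\in[0,2P]$, we find
that every candidate $p$ satisfies
\begin{equation}\label{eq:ci}
|\hG_t(p)-\tG_t(p)|\le W_t(p)+O(\epsilon).
\end{equation}
Every point of $[-P,P]$ is within $\epsilon$ of some
$p\in\hm^s_t+\epsilon\mathbb{Z}$. This $p$ is a candidate, since $|p-\hm^s_t|$
and $|p+\hm^b_t|$ are at most $2P+3\epsilon\le K\epsilon$. So some candidate
attains $\max\tG_t$ up to $O(\epsilon)$.

\xhdr{Elimination is nearly greedy.}
Let $N$ be the smaller of the two counters at $p_t$, and suppose that $N\ge1$. A
candidate $p'$ that maximizes $\hG_t+W_t$ survives, so both of its counters are
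at least $N$. Thus $W_t(p')$ and $W_t(p_t)$ are both $O(\epsilon+\beta(N))$. By
\eqref{eq:ci} and the survival of $p_t$,
\begin{align*}
\max\tG_t&\le\hG_t(p')+W_t(p')+O(\epsilon)\\
&\le\hG_t(p_t)+W_t(p_t)+2W_t(p')+O(\epsilon)
\le\tG_t(p_t)+O(\epsilon+\beta(N)).
\end{align*}
The inequality of arithmetic and geometric means gives
$\beta(N)\le\epsilon+\ell/(\epsilon(1+N))$. By Lemma~\ref{lem:trunc},
\[
\max G_t-G_t(p_t)=O\Big(\epsilon+\frac{\ell/\epsilon}{1+N}\Big).
\]
This also holds when $N=0$, since $\ell/\epsilon\ge1$. Summing with
\eqref{eq:harm} for both agents, the pricing rounds cost
\[
O\big(\epsilon T+(\ell/\epsilon)\,|\cK|\log T\big)
=O\big(\epsilon T+\log^2T/\epsilon^2\big)=O(\epsilon T),
\]
which proves Theorem~\ref{thm:sbip}. \qed

\end{document}
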